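\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cut}{\nu_{\mathrm{cut}}}
\newcommand{\light}{\nu_{\mathrm{light}}}

\begin{document}

\title{\Large Beating Greedy for Stochastic Matching with Patience in General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider stochastic matching with patience. Each edge of a graph exists independently with a known probability, an edge that is probed and found to exist must be matched, and each vertex tolerates a limited number of probes. Chen et al.\ (ICALP, 2009) introduced the problem, and Adamczyk (IPL, 2011) proved that the greedy algorithm obtains half of the expected matching size of the optimal adaptive policy. To our knowledge, this has remained the best guarantee for general graphs. We give a polynomial time algorithm with ratio $1/2+c$ for an absolute constant $c>0$, on every graph and for arbitrary probabilities and patience values. The proof has a parallel in the value preserving distributions of Udwani (2023). A simulated run of the greedy algorithm defines a random bipartite subinstance. We show that this subinstance keeps almost all of the optimal value, unless the greedy algorithm already beats $1/2$ or leaves a constant fraction of the value on edges of small probability. We then beat $1/2$ directly on bipartite graphs and on graphs with small probabilities.
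\end{abstract}

\section{Introduction}
An instance $\nu$ of stochastic matching with patience consists of a simple graph $G=(V,E)$, a probability $p_e\in(0,1]$ for each edge, and an integer \emph{patience} $k_v\geq1$ for each vertex. A policy probes edges one at a time, and it may probe each edge at most once. An edge can be probed only if both endpoints are unmatched and each endpoint $v$ has been involved in fewer than $k_v$ probes. A probe of $e$ succeeds with probability $p_e$, independently of everything else, and then $e$ must be added to the matching. The goal is to maximize the expected size of the matching.

Let $\opt(\nu)$ be the value of the best adaptive policy, with no limit on computation. An algorithm is an \emph{$\alpha$-approximation} if it runs in polynomial time and has value at least $\alpha\,\opt(\nu)$ on every instance. The natural baseline is Greedy, which scans the edges in order of decreasing probability and probes every edge that it is allowed to probe. On a path with three edges of probability $1$, Greedy may obtain only half of the optimum. We ask whether some algorithm has a better guarantee.

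\textbf{Previous work:} The problem was introduced in \cite{chen} as a model of kidney exchange and online dating. That paper showed that Greedy is a $1/4$-approximation, and \cite{adamczyk} proved the tight bound of $1/2$. A long line of work rounds linear programs and also allows edge weights \cite{bansal,agm,baveja,bgms,pollner}. On general graphs it has raised the ratio from $1/4$ to $0.395$, which is still below Greedy's guarantee for the unweighted problem.

Ratios above $1/2$ are known when one of the two difficulties is removed. Without patience constraints, \cite{ctt} obtained $0.573$ on general graphs. For the weighted problem without patience, \cite{gks} obtained $1-1/e$ on bipartite graphs, and \cite{fu,mm} obtained $8/15$ and $0.535$ on general graphs. With patience constraints on a bipartite graph, the recent paper \cite{dgm} obtains about $0.58$, even with weights. We know of no earlier algorithm that beats $1/2$ with patience constraints on a general graph.

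Our reduction parallels an idea of Udwani \cite{udwani} from online matching with stochastic rewards. A non-anticipative algorithm cannot tell whether an outcome was sampled in advance. One can therefore sample part of the randomness first, and replace a hard instance by a \emph{value preserving distribution} over simpler ones. In \cite{udwani}, the sampled randomness belongs to the vertices and the simpler instances are deterministic. Here we sample the outcomes that Greedy would see, and the simpler instances are bipartite.

\begin{algorithm}[h]
\caption{Greedy or a Simulated Cut, with parameters $\epsilon,N,q$}\label{main}
\begin{algorithmic}[1]
\State Draw $i$ uniformly from $\{0,\dots,N-1\}$ and set $\tau=\epsilon(1+1/N)^{-i}$
\If{a coin with bias $1-q$ lands heads}
\State Run Greedy on the edges with $p_e>\tau$
\State Run an algorithm for small probabilities on the instance that remains
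\Else
\State Simulate Greedy on the edges with $p_e>\tau$, using private coins and no real probes
\State Let $B$ be the set of vertices that the simulation matches or leaves with no patience
\State Run an algorithm for bipartite graphs on the edges between $B$ and $V\setminus B$
\EndIf
\end{algorithmic}
\end{algorithm}

\textbf{Our contributions:} We show that Algorithm \ref{main} is a $(1/2+10^{-12})$-approximation on general graphs, with no assumption on the probabilities or the patience values. The constant is tiny and we have not optimized it. The result shows that $1/2$ is not the best ratio achievable in polynomial time. Its main ingredient is a black-box reduction: to beat $1/2$ on all instances, it suffices to beat $1/2$ on bipartite graphs and on graphs whose probabilities are below a fixed constant. We give a $0.51$-approximation for the second class. For the first class one could use \cite{dgm}, but we include a short $0.503$-approximation to keep the paper self-contained.

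Several tools are borrowed. Our analysis of Greedy is a quantitative version of the argument in \cite{adamczyk}. The fact that a nearly worst-case maximal matching reveals the structure of the optimum is familiar from multi-pass streaming \cite{kmm}. The list LP and the use of simulated probes follow \cite{gks,bm,dgm}, and the dynamic program that solves the LP follows \cite{pgr}. Exponential attenuation comes from \cite{ls}, and letting vertices act in a random order is standard for randomized greedy matching \cite{twz}.

\section{Preliminaries}\label{sec:prelim}
Let $\delta(v)$ be the set of edges at $v$. We give each edge $e$ an independent \emph{coin} that succeeds with probability $p_e$, and a probe reveals this coin. A randomized policy is a mixture of deterministic ones, so we can fix a deterministic optimal policy. We call it $\opt$ and write $M^*$ for its matching. When the instance is clear, $\opt$ also denotes its value.

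\textbf{Failure lists:} Fix a deterministic policy, a vertex $v$, and all coins outside $\delta(v)$. The \emph{failure list} of the policy at $v$ is the sequence of edges of $\delta(v)$ that it probes when all coins in $\delta(v)$ fail. This list has at most $k_v$ edges. For arbitrary coins in $\delta(v)$, the run agrees with the all-failure run until a probe at $v$ succeeds. So the policy probes its failure list in order and stops at the first success.

\textbf{The list LP:} A \emph{list} at $v$ is a possibly empty sequence $\pi$ of at most $k_v$ distinct edges of $\delta(v)$. For $e\in\pi$, let $r_\pi(e)$ be the product of $1-p_f$ over the edges $f$ that precede $e$ in $\pi$. For $e\notin\pi$, let $r_\pi(e)=0$. The LP has a variable $z_e\geq0$ for each edge, and a probability distribution $\mu_v$ over lists for each vertex:
\[
\max\ \sum_{e}p_ez_e\qquad\text{subject to}\qquad \sum_\pi\mu_v(\pi)\,r_\pi(e)=z_e\quad\forall v\in V,\ e\in\delta(v).
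\]
We write $x_e=p_ez_e$. Every feasible solution satisfies
\begin{equation}\label{loads}
z_e\leq1,\qquad \sum_{e\in\delta(v)}z_e\leq k_v,\qquad \sum_{e\in\delta(v)}x_e\leq1.
\end{equation}

\begin{lemma}\label{lp}
The value of the list LP is at least $\opt$. An optimal solution with polynomial support can be found in polynomial time.
\end{lemma}
\begin{proof}
Let $z_e$ be the probability that $\opt$ probes $e$, and let $\mu_v$ be the distribution of its failure list at $v$. This solution is feasible. Its value is $\opt$, because the decision to probe an edge is independent of that edge's coin.

The dual minimizes $\sum_vb_v$ subject to $a_{u,e}+a_{v,e}\geq p_e$ for each $e=uv$, and $b_v\geq\sum_ea_{v,e}r_\pi(e)$ for each list $\pi$ at $v$. To separate, we maximize the last sum over $\pi$. Edges with $a_{v,e}\leq0$ can be deleted. Swapping adjacent edges shows that some best list is sorted by decreasing $a_{v,e}/p_e$. With the edges in this order, the best value obtainable from edges $i,i+1,\dots$ with $c$ probes satisfies
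\[
Z(i,c)=\max\{Z(i+1,c),\ a_{v,i}+(1-p_i)Z(i+1,c-1)\}.
\]
The ellipsoid method \cite{gls} now gives the claim.
\end{proof}

\textbf{Walks:} Given an LP solution, a \emph{walk} of $v$ draws a list from $\mu_v$ and goes through it in order. When the walk reaches an edge $e$, we say that $v$ \emph{offers} $e$. The algorithm then either probes $e$ or flips a private coin with bias $p_e$ instead. The walk stops at the first success, real or private.

In our algorithms an edge is really probed at most once, and the decision to probe is made before its outcome is seen. We may therefore regard the outcomes in all walks as independent bits drawn in advance, one for each pair $(v,e)$. In particular, the walks of different vertices are independent, and $v$ offers $e$ with probability $z_e$. We treat drawing a random real number as one step.

\textbf{Greedy with a threshold:} Fix an order $\prec$ on $E$ in which the probabilities do not increase, and fix $\tau\in(0,1)$. An edge is \emph{heavy} if $p_e>\tau$, and \emph{light} otherwise. From now on, Greedy scans only the heavy edges, in the order $\prec$. Let $M$ be its matching. Let $T$ be its \emph{transcript}, which records the probed edges and their outcomes. A vertex is \emph{blocked} if Greedy matches it or uses up its patience, and $B$ is the set of blocked vertices. The transcript determines two instances.
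\begin{itemize}
\item $\light(T)$ consists of the light edges with both endpoints outside $B$. Each vertex has the patience that Greedy left unused.
\item $\cut(T)$ consists of the edges between $B$ and $V\setminus B$. Each vertex has its original patience.
\end{itemize}

\textbf{Value preserving replay:} Given $T$, a \emph{replay} runs $\opt$ from the start on the original instance. If $\opt$ asks for an edge recorded in $T$, the replay answers from $T$. It answers any other request with a fresh coin of the correct bias. This coin may be a real probe or a private coin, and the choice may depend on $T$ and on earlier answers.

\begin{lemma}\label{replay}
In any replay, the transcript $T$ and the run of $\opt$ have the same joint distribution as when Greedy and $\opt$ are run separately on one common set of coins.
\end{lemma}
\begin{proof}
Whether Greedy produces a given transcript depends only on the coins recorded in that transcript. Conditioned on $T$, the other coins are therefore independent and have their original biases. This is how the replay generates its answers.
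\end{proof}

\section{Main Results}

\begin{theorem}\label{meta}
Let $\alpha,\rho\in(1/2,1]$ and $\epsilon\in(0,1)$. Suppose that there is an $\alpha$-approximation for bipartite instances, and a $\rho$-approximation for instances with $p_e\leq\epsilon$ on every edge. Fix an integer $N$ with $\alpha(1-1/N)>1/2$, and set
\[
C=\frac{3\mathrm e}{\epsilon}+N,\qquad q=\min\Big\{\frac1{4C},\ \frac{\rho-1/2}{2}\Big\}.
\]
On every instance, the value of Algorithm \ref{main} is at least
\[
\Big(\frac12+q\Big(\alpha\Big(1-\frac1N\Big)-\frac12\Big)\Big)\,\opt.
\]
\end{theorem}

The theorem rests on the next lemma, which we prove in Section \ref{sec:cut}. Let $W(\tau)$ be the expected number of edges $e\in M^*$ with $\tau/(1+1/N)<p_e\leq\tau$.

\begin{lemma}\label{key}
For every instance and every $\tau\in(0,1)$, there are numbers $\Delta,U\geq0$ such that
\begin{align}
2\,\E|M|&=\opt+\Delta-U,\label{k1}\\
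\E\big[\opt(\light(T))\big]&\geq U,\label{k2}\\
\E\big[\opt(\cut(T))\big]&\geq\opt-U-(3/\tau+N)\Delta-W(\tau).\label{k3}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{meta}]
Condition on $\tau$, which lies in $[\epsilon/\mathrm e,\epsilon]$. By \eqref{k1} and \eqref{k2}, the first branch of the algorithm has value at least
\[
\E|M|+\rho U=\tfrac12\opt+\tfrac12\Delta+(\rho-\tfrac12)U.
\]
By \eqref{k3}, the second branch has value at least $\alpha(\opt-U-C\Delta-W(\tau))$. The choice of $q$ gives $(1-q)/2\geq q\alpha C$ and $(1-q)(\rho-1/2)\geq q\alpha$. So $\Delta$ and $U$ have nonnegative coefficients in the mixture of the two branches, and its value is at least
\[
\tfrac12(1-q)\opt+q\alpha\big(\opt-W(\tau)\big).
\]
The intervals $(\tau/(1+1/N),\tau]$ for the $N$ possible thresholds are disjoint, and $M^*$ does not depend on $\tau$. Hence the average of $W(\tau)$ is at most $\opt/N$.
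\end{proof}

\begin{corollary}\label{cor}
There is a $(1/2+10^{-12})$-approximation for stochastic matching with patience on general graphs.
\end{corollary}
\begin{proof}
Lemma \ref{small} below gives $\rho=0.51$ with $\epsilon=5\cdot10^{-8}$, and Lemma \ref{bip} gives $\alpha=0.503$. Take $N=1000$. Then $q>1.5\cdot10^{-9}$ and $\alpha(1-1/N)-1/2>0.002$.
\end{proof}

\subsection{A Distribution over Bipartite Instances}\label{sec:cut}

In this subsection, Greedy and $\opt$ run separately on the same coins. We charge edges of $M^*$ to their endpoints, and pay for the charges at $v$ with the probability that Greedy matches $v$. The slack in this accounting will bound the value that the cut loses.

\textbf{Charging at one vertex:} Fix $v$ and the coins outside $\delta(v)$. Let $f_1\prec\dots\prec f_h$ be Greedy's failure list at $v$, and let $\pi$ be the failure list of $\opt$ at $v$. Let $e^*$ be the first successful edge of $\pi$, if there is one. This is the edge of $M^*$ at $v$.

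We shrink $\pi$ as Greedy uses up the patience of $v$. Let $L_0$ be the set of edges of $\pi$. For $i=1,\dots,h$, define
\[
A_i=\{e\in L_{i-1}: e\prec f_i\},\qquad \Lambda_i=L_{i-1}\setminus A_i.
\]
Call step $i$ a \emph{dropping step} if $f_i\notin\Lambda_i$ and $|\Lambda_i|=k_v-i+1$. In a dropping step, let $g_i$ be the edge of $\Lambda_i$ that comes last in $\pi$, and set $L_i=\Lambda_i\setminus\{g_i\}$. In any other step, $g_i$ is undefined and $L_i=\Lambda_i\setminus\{f_i\}$. By induction, $|L_i|\leq k_v-i$. It follows that $A_i=\emptyset$ in a dropping step. None of these sets depends on the coins in $\delta(v)$.

Let $F_i$ be the event that $f_1,\dots,f_{i-1}$ all fail, which is the event that Greedy probes $f_i$. We say that $v$ is
\begin{itemize}
\item \emph{charged} if, for some $i$, $F_i$ holds and either $e^*=g_i$, or $f_i$ succeeds and $e^*\in\Lambda_i$;
\item \emph{late} if, for some $i$, $F_i$ holds and $e^*\in A_i$;
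\item \emph{cheap} if, for some $i$, $F_i$ holds, $e^*=g_i$, and $(1+1/N)p_{g_i}\leq\tau$.
\end{itemize}
Taking probabilities over all coins, let $S_v=\Pr[M\text{ covers }v]-\Pr[v\text{ is charged}]$.

\begin{lemma}\label{vertex}
For every vertex $v$, we have $S_v\geq0$,
\[
\tau\Pr[v\text{ is late}]\leq S_v+\Pr[M\cap M^*\text{ covers }v],\qquad\text{and}\qquad \Pr[v\text{ is cheap}]\leq NS_v.
\]
\end{lemma}
\begin{proof}
It suffices to prove the claims conditioned on the coins outside $\delta(v)$. Let $C_i$ be the event that $v$ is charged through index $i$, and let $s_i=p_{f_i}\Pr[F_i]-\Pr[C_i]$. Greedy matches $v$ with probability $\sum_ip_{f_i}\Pr[F_i]$, so $S_v\geq\sum_is_i$.

Suppose that $i$ is not a dropping step. Then $s_i$ is the probability that $F_i$ holds, $f_i$ succeeds, and the event $e^*\in\Lambda_i$ does not occur. Thus $s_i\geq0$. Let $H$ be the event that $e^*$ would lie in $A_i$ if the coin of $f_i$ were reset to failure. It contains the event $e^*\in A_i$, and $F_i\cap H$ is independent of the coin of $f_i$. If $H$ holds and $f_i$ succeeds, then either $e^*\in A_i$ or $e^*=f_i$. Since $p_{f_i}>\tau$,
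\begin{equation}\label{late}
\tau\Pr[F_i,\ e^*\in A_i]\leq p_{f_i}\Pr[F_i\cap H]\leq s_i+\Pr[F_i,\ e^*=f_i].
\end{equation}
The events in the last term are disjoint for different $i$, and each implies that $M\cap M^*$ covers $v$.

Now suppose that $i$ is a dropping step, and write $f=f_i$ and $g=g_i$. We have $f\prec g$, so $p_g\leq p_f$ and $g$ is none of $f_1,\dots,f_i$. If $f$ belongs to $\pi$, then $f\notin L_{i-1}$, and $f$ can only have been removed as some $g_{i'}$ with $i'<i$. In that case $f$ comes after every edge of $\Lambda_i$ in $\pi$. So in all cases the coin of $f$ has no effect on the event $e^*\in\Lambda_i\setminus\{g\}$.

Let $R$ be the event that all edges before $g$ in $\pi$ fail. Since $g$ is the last edge of $\Lambda_i$, the event $e^*\in\Lambda_i\setminus\{g\}$ is disjoint from $R$. Therefore,
\begin{align*}
\Pr[C_i]&=p_f\Pr[F_i,\ e^*\in\Lambda_i\setminus\{g\}]+p_g\Pr[F_i\cap R]\\
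&\leq p_f\Pr[F_i]-(p_f-p_g)\Pr[F_i\cap R].
\end{align*}
This gives $s_i\geq(p_f-p_g)\Pr[F_i\cap R]\geq0$. If $(1+1/N)p_g\leq\tau$, then $p_f-p_g\geq p_g/N$, and so
\begin{equation}\label{cheap}
\Pr[F_i,\ e^*=g]=p_g\Pr[F_i\cap R]\leq Ns_i.
\end{equation}
All the $s_i$ are nonnegative, and $A_i$ is empty in dropping steps. Summing \eqref{late} and \eqref{cheap} over $i$ finishes the proof.
\end{proof}

\begin{lemma}\label{paths}
The following hold for every realization of the coins. Let $e\in M^*$, let $v$ be an endpoint of $e$, and let $i$ be the number of probes that Greedy makes at $v$.
\begin{enumerate}
\item[(a)] If $v$ is blocked, then $v$ is charged or late.
\item[(b)] If $e$ is heavy, then some endpoint of $e$ is charged. If $e\in M$, then both are.
\item[(c)] If $e$ is light and $v$ is not charged, then $v$ is not blocked, and $e$ is among the first $k_v-i$ light edges that $\opt$ probes at $v$.
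\end{enumerate}
\end{lemma}
\begin{proof}
At $v$ we have $e^*=e$, and $F_1,\dots,F_i$ hold. Suppose that $e$ is removed in some step $i'\leq i$. If it is removed as a member of $A_{i'}$, then $v$ is late. If it is removed as $g_{i'}$, then $v$ is charged. If it is removed as $f_{i'}$, then $v$ is again charged, because $e$ succeeds. So if $v$ is neither charged nor late, then $e\in L_i$.

(a) Suppose that $e\in L_i$. Then $i<k_v$, because $|L_i|\leq k_v-i$. So a blocked $v$ must have been matched by $f_i$. As $e\in\Lambda_i$, the vertex $v$ is charged.

(b) If Greedy probes $e$, then $e\in M$, both endpoints are blocked, and $e$ is the last probe at each of them. If Greedy does not probe $e$, then some endpoint was blocked before $e$ was scanned. In both cases the endpoints in question receive no probe that follows $e$ in the order $\prec$. They are not late, so by (a) they are charged.

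(c) A light edge lies in no set $A_{i'}$, so $v$ is not late. Hence $v$ is not blocked, by (a), and $e\in L_i$. A light edge can be removed only in a dropping step, and such a step removes the last remaining edge of $\pi$. So every light edge that precedes $e$ in $\pi$ also lies in $L_i$. Finally, $|L_i|\leq k_v-i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Let $U$ be the expected number of edges of $M^*$ with no charged endpoint, and let $D$ be the expected number with two charged endpoints. Let $S=\sum_vS_v$ and $\Delta=S+D$. Every charged vertex is covered by $M^*$, so
\[
2\,\E|M|=S+\sum_v\Pr[v\text{ is charged}]=S+\opt+D-U.
\]
This is \eqref{k1}.

For \eqref{k2}, consider the following replay. When $\opt$ asks for an edge of $\light(T)$, we really probe it if both endpoints still have patience in $\light(T)$. All other fresh coins are private. The real successes form a subset of $M^*$, so this is a feasible policy for $\light(T)$. By Lemma \ref{paths}(b) and (c), an edge of $M^*$ with no charged endpoint belongs to $\light(T)$ and is really probed. By Lemma \ref{replay}, the expected value of this policy is at least $U$.

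For \eqref{k3}, consider the replay that really probes every requested edge of $\cut(T)$ that is not recorded in $T$. This is a feasible policy for $\cut(T)$. An edge of $M^*$ that is recorded in $T$ belongs to $M$, so both of its endpoints are in $B$. The policy therefore collects every edge of $M^*$ that crosses the cut. By Lemma \ref{replay}, it remains to count the edges of $M^*$ that do not cross the cut when both policies run on common coins.

Suppose that both endpoints of $e\in M^*$ are in $B$. By Lemma \ref{paths}(a), either both are charged or one is late. Lemma \ref{paths}(b) gives $\E|M\cap M^*|\leq D$. By Lemma \ref{vertex}, the expected number of such edges is at most
\[
D+\frac{S+2D}{\tau}\leq\frac{3\Delta}{\tau}.
\]

Suppose that neither endpoint of $e\in M^*$ is in $B$. Then $e$ is light, since otherwise Greedy would have probed it and matched its endpoints. If an endpoint is charged, then it is charged through $e=g_i$, because Greedy does not match it. In that case the endpoint is cheap, or $\tau/(1+1/N)<p_e\leq\tau$. By Lemma \ref{vertex}, the expected number of edges of $M^*$ with neither endpoint in $B$ is at most $U+NS+W(\tau)$.

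Subtracting the two bounds from $\opt$ gives \eqref{k3}.
\end{proof}

\textbf{Remarks:} The factor $1/\tau$ in \eqref{k3} is the reason that we stop Greedy at a constant threshold. A late vertex is guaranteed only the slack of a single probe, and this slack vanishes as the probabilities tend to zero. The next subsection treats small probabilities by a different method.

\subsection{Small Probabilities ($p_e\leq\epsilon$ for all $e\in E$)}

When the probabilities are small, each vertex has essentially one binding constraint. A vertex of low patience is unlikely to be matched. A vertex of high patience is unlikely to run out of it, once we scale the LP solution down slightly. We first record an elementary inequality.

\begin{lemma}\label{calc}
For $t\in(0,1)$, let $s^*=-\frac2t\ln(1-\frac t2)$ and $\Gamma(t)=(1-t)^{1/s^*}$. For all $s\geq0$,
\[
\max\{1-t,\ 2\mathrm e^{-ts/2}-1\}\geq\Gamma(t)^s,\qquad \mathrm e^{-t}\geq\Gamma(t),\qquad \Gamma(t)^2\geq(1-t)^2(1+t^2/2).
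\]
\end{lemma}
\begin{proof}
For $s\geq s^*$ we have $1-t\geq\Gamma(t)^s$. On $[0,s^*]$, the function $\ln(2\mathrm e^{-ts/2}-1)=-ts/2+\ln(2-\mathrm e^{ts/2})$ is concave in $s$. It equals $0$ at $s=0$ and $\ln(1-t)$ at $s=s^*$, so it is at least $s\ln\Gamma(t)$. This proves the first inequality. The second follows from $\mathrm e^{-ts^*}=(1-t/2)^2\geq1-t$.

Comparing power series gives $-\ln(1-y)\geq y/(1-y/2)$ for $0\leq y<1$. Hence $1/s^*\leq1-t/4$, and $\Gamma(t)^2\geq(1-t)^{2-t/2}\geq(1-t)^2\mathrm e^{t^2/2}$.
\end{proof}

\begin{lemma}\label{small}
There is a $0.51$-approximation for instances on general graphs in which every edge has $p_e\leq\epsilon=5\cdot10^{-8}$.
\end{lemma}
\begin{proof}
Let $\theta=1/100$ and $K=2\cdot10^5$, so that $\epsilon K=\theta$. Call $v$ \emph{small} if $k_v\leq K$, and \emph{large} otherwise. Solve the list LP. For $e\in\delta(v)$, define
\[
\ell_{v,e}=\begin{cases}(1-\theta)\,z_e\,(p_e+1/k_v)&\text{if $v$ is small,}\\ (1-\theta)\,z_e\,p_e&\text{if $v$ is large.}\end{cases}
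\]
By \eqref{loads} and $(1-\theta)(1+\epsilon K)\leq1$, we have $\sum_{e\in\delta(v)}\ell_{v,e}\leq1$ for every $v$.

\emph{The algorithm.} Each vertex $v$ draws an independent uniform time $y_v\in[0,1]$ and performs its walk at that time. Each edge $e=uv$ in the list of $v$ is independently declared \emph{active} for this walk with probability
\[
(1-\theta)\exp\big(-y_v(\ell_{u,e}+\ell_{v,e})\big).
\]
Each small vertex $v$ has $k_v$ tokens. The edges in its own list are given distinct tokens of $v$, uniformly at random. An edge offered to $v$ by a neighbor is given an independent uniform token of $v$. When $v$ offers $e=uv$, we probe $e$ if all of the following hold:
\begin{itemize}
\item $e$ is active and $y_v<y_u$;
\item both endpoints are unmatched and have patience left;
\item at each small endpoint, the token given to $e$ has not been used by an earlier probe.
\end{itemize}
Otherwise the walk uses a private coin. Only the earlier endpoint can probe an edge, so no edge is probed twice.

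\emph{Analysis.} Fix $e=uv$ and condition on $y_v=t<y_u$. Also condition on a walk of $v$ that offers $e$, with list $\pi$, and on the tokens given to $e$.

Say that a vertex $w\notin\{u,v\}$ \emph{interferes at $u$} if $y_w<t$ and $w$ makes an active offer of $wu$ that succeeds or that has the same token of $u$ as $e$. Define interference at $v$ in the same way. Let $\ell_1=\ell_{u,wu}$ and $\ell_2=\ell_{v,wv}$, with value $0$ for a missing edge. The probability that $w$ interferes at $u$ is at most
\[
\int_0^t\ell_1\mathrm e^{-s\ell_1}\,ds=1-\mathrm e^{-t\ell_1},
\]
and likewise at $v$. Moreover, $w$ cannot interfere if $y_w>t$. By convexity and Lemma \ref{calc}, the probability that $w$ interferes at neither endpoint is at least
\[
\max\{1-t,\ \mathrm e^{-t\ell_1}+\mathrm e^{-t\ell_2}-1\}\geq\Gamma(t)^{\ell_1+\ell_2}.
\]
These events are independent for different $w$. Independently of them, $e$ is active with probability at least $(1-\theta)\Gamma(t)^{\ell_{u,e}+\ell_{v,e}}$. The exponents of $\Gamma(t)$ add up to at most $2$. So, with probability at least $(1-\theta)\Gamma(t)^2$, the edge $e$ is active and no vertex interferes.

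In that event both endpoints are unmatched when $e$ is offered. Indeed, $u$ has not yet walked, and the earlier offers of $v$ have all failed. The tokens of $e$ are also unused, so every small endpoint has patience left. The only remaining obstacle is a large endpoint that has run out of patience.

Suppose that $v$ is large. Count the vertices $w\notin\{u,v\}$ of the following two kinds:
\begin{itemize}
\item $y_w<t$ and $w$ makes an active offer of $wv$;
\item $y_w>t$ and $wv$ is an active edge of $\pi$.
\end{itemize}
This count bounds the number of probes at $v$ before $e$ is offered. It is a sum of independent indicators, and its mean is at most
\[
(1-\theta)\Big(t\sum_{f\in\delta(v)}z_f+(1-t)|\pi|\Big)\leq(1-\theta)k_v.
\]
By the Chernoff bound, it reaches $k_v$ with probability at most $\mathrm e^{-\theta^2k_v/2}\leq\mathrm e^{-10}$. The same bound holds for a large $u$, where only the first kind of vertex is counted. Both counts are independent of whether $e$ is active.

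Either endpoint can be the earlier one. Integrating over $t$ and using Lemma \ref{calc},
\begin{align*}
\Pr[e\text{ is probed}]&\geq z_e(1-\theta)\int_0^12(1-t)\big(\Gamma(t)^2-2\mathrm e^{-10}\big)\,dt\\
&\geq0.99\Big(\frac12+\frac1{60}-2\mathrm e^{-10}\Big)z_e\ \geq\ 0.51\,z_e.
\end{align*}
A probe of $e$ succeeds with probability $p_e$, so the claim follows from Lemma \ref{lp}.
\end{proof}

\subsection{Bipartite Graphs}

In a bipartite graph we let the vertices on one side walk, and those on the other side only receive offers. A receiver assigns tokens to offers according to positions in its own LP lists. Late positions are less likely to be reached, so their tokens are in less demand.

\begin{lemma}\label{bip}
There is a $0.503$-approximation for bipartite instances with arbitrary probabilities and patience values.
\end{lemma}
\begin{proof}
Solve the list LP, and call the vertices on one side \emph{receivers}. Fix a receiver $u$. For $e\in\delta(u)$, let $z_{e,j}$ be the probability that a walk drawn from $\mu_u$ offers $e$ in position $j$. Thus $\sum_jz_{e,j}=z_e$. Define
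\[
\phi_{e,j}=(1-p_e)z_{e,j},\quad \phi_j=\sum_e\phi_{e,j},\quad m_j=\sum_ep_ez_{e,j},\quad m=\sum_jm_j=\sum_{e\in\delta(u)}x_e.
\]
Here $m_j$ is the probability that such a walk succeeds in position $j$, and $\phi_j$ is the probability that it reaches position $j$ and fails there. Hence
\begin{equation}\label{position}
\phi_j\leq1-\sum_{i\leq j}m_i.
\end{equation}

\emph{The algorithm.} Each receiver $u$ has tokens $1,\dots,k_u$. Each vertex $v$ on the other side walks at an independent uniform time $y_v\in[0,1]$. When it offers $e=uv$, the offer is given token $j$ with probability $z_{e,j}/z_e$. It is then declared active with probability $\exp(-y_v(x_e+\phi_{e,j}))$. We probe $e$ if the offer is active, $u$ is unmatched, and token $j$ of $u$ is unused. Otherwise the walk uses a private coin. The tokens enforce the patience of $u$, and the length of the list enforces that of $v$.

\emph{Analysis.} Condition on $e=uv$ being offered at time $t$ with token $j$. Another edge $f\in\delta(u)$ \emph{interferes} if it is offered before time $t$, is active, and either succeeds or has token $j$. These events are independent for different $f$. An active $e$ is probed if no edge interferes.

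Fix $f$, and abbreviate
\[
p=p_f,\quad \zeta=z_{f,j},\quad \phi=\phi_{f,j},\quad x'=p(z_f-\zeta),\quad \ell=x_f+\phi=\zeta+x'.
\]
The probability that $f$ interferes is at most
\[
\int_0^t\big(\zeta\mathrm e^{-s\ell}+x'\mathrm e^{-sx_f}\big)\,ds
=1-\mathrm e^{-t\ell}+x'\int_0^t\big(\mathrm e^{-sx_f}-\mathrm e^{-s\ell}\big)\,ds
\leq1-\mathrm e^{-t\ell}+\frac{x'\phi t^2}{2}.
\]
So $f$ does not interfere with probability at least $\mathrm e^{-t\ell}(1-\eta)$, where $\eta=x'\phi\,\mathrm e^{\ell}t^2/2$.

Let $y=(1-p)(1-\zeta)$. Since $x'\leq p(1-\zeta)$, we have $x'\phi\leq\zeta py$ and $\ell\leq1-y$. Also $p\leq1-y$. The maximum of $y(1-y)\mathrm e^{1-y}$ on $[0,1]$ is attained at $y=(3-\sqrt5)/2$ and is below $0.44$. Hence $\eta\leq0.22\,\zeta t^2$. In addition, $x'\phi\leq p(1-p)\zeta(1-\zeta)\leq1/16$, so $\eta\leq\mathrm e/32$. It follows that
\[
1-\eta\geq\mathrm e^{-\eta/(1-\eta)}\geq\mathrm e^{-1.1\eta}\geq\mathrm e^{-\zeta t^2/4}.
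\]
Multiply these bounds over $f\neq e$ and by the probability that $e$ is active. Since $\sum_fz_{f,j}=\phi_j+m_j$, the offer is probed with probability at least $\exp\big(-t(m+\phi_j)-t^2(\phi_j+m_j)/4\big)$. Therefore,
\begin{equation}\label{receiver}
\Pr[u\text{ is matched}]\geq\sum_jm_j\int_0^1\exp\Big(-t(m+\phi_j)-\frac{t^2}{4}(\phi_j+m_j)\Big)\,dt.
\end{equation}

Assume that $m>0$, and let $\sigma=\sum_jm_j^2/m$. Under the weights $m_j/m$, the average of $m_j$ is $\sigma$. By \eqref{position}, the average of $\phi_j$ is at most $1-m/2-\sigma/2$. So the average of $t(m+\phi_j)+t^2(\phi_j+m_j)/4$ is at most
\[
t+\frac{t^2}{4}+(m-\sigma)\Big(\frac t2-\frac{t^2}{8}\Big)\leq\frac{3t}{2}+\frac{t^2}{8},
\]
where we used $m\leq1$. Jensen's inequality applied to \eqref{receiver} gives
\[
\Pr[u\text{ is matched}]\geq m\int_0^1\mathrm e^{-3t/2}\Big(1-\frac{t^2}{8}\Big)\,dt\geq m\Big(0.5179-\frac{0.1133}{8}\Big)>0.503\,m.
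\]
Summing over the receivers and using Lemma \ref{lp} completes the proof.
\end{proof}

\section{Conclusion}
We showed that the guarantee of Greedy for stochastic matching with patience can be beaten in polynomial time on general graphs. When Greedy is nearly at its worst and leaves little value on light edges, a sample of its transcript gives a nearly value preserving distribution over bipartite instances. Our improvement over $1/2$ is very small, mainly because of the factor $1/\tau$ in Lemma \ref{key}, and obtaining a substantially better ratio remains open. The charging argument uses the fact that all edges have equal weight. We do not know whether a ratio of $1/2$ is achievable for the weighted problem on general graphs.

\end{document}
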